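\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\HH{\mathcal{H}}
\def\PP{\mathcal{P}}
\def\XX{\mathcal{X}}
\def\e{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Strong convergence of periodic approximations]{Strong convergence of periodic approximations\\ for canonical Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note concerns the periodization method in the inverse spectral problem for canonical systems. Poltoratski and Zhang proved, for three classes of even spectral measures, that the Hamiltonians of the periodized measures converge weakly to the Hamiltonian of the system. We show that they converge in $L^1_{loc}$ for every det-normalized system, with no condition on the spectral measure. For an arbitrary Poisson-finite measure they converge in measure, and we compute the limit of the $L^1$-error. The result is sharp: for each $p>1$ convergence in $L^p_{loc}$ can fail for a Hamiltonian from $L^p_{loc}$, and for a bounded Hamiltonian the approximations can diverge almost everywhere.
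\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the recovery of a canonical system from its spectral measure. By the Krein--de Branges theory \cite{dB,Remling,Rom}, every positive measure $\mu$ on $\R$ that is Poisson-finite, $\int(1+x^2)^{-1}d\mu<\infty$, is the spectral measure of a system
\begin{equation}\label{CS}
\Omega\dot X(t)=zH(t)X(t),\qquad 0\leqslant t<t_+\leqslant\infty,\qquad
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
Here $z\in\C$, and the Hamiltonian $H=(h_{jk})$ is a real $2\times2$ matrix function such that
\begin{itemize}
\item $H\geqslant0$ and $H\neq0$ almost everywhere,
\item $H$ is locally summable on $[0,t_+)$,
\item $\int_0^{t_+}\tr H=\infty$.
\end{itemize}
If $\det H\neq0$ a.e., a change of variable makes $\det H=1$, and the system is then called det-normalized.

The general theory gives no formula for $H$. For Paley--Wiener (PW) measures, those that are sampling for every Paley--Wiener space, formulas in terms of truncated Toeplitz operators were found in \cite{BR,Bessonov,MP}. If the measure is periodic, $H$ is a step function whose values are obtained by inverting finite Toeplitz matrices \cite{MP}. Poltoratski and Zhang \cite{PZ} proposed to treat a general $\mu$ by extending its restriction to $[-T,T)$ periodically and computing the step Hamiltonian $H_T$ of the resulting measure $\mu_T$. They proved that $h_{11}^T\to h_{11}$ weakly as $T\to\infty$ for three classes of even measures, all with infinite support on some bounded interval: PW-measures, measures decreasing on $\R_+$, and products of the latter with increasing weights of polynomial growth. These results are surveyed in \cite{MPZ} and are, to our knowledge, the strongest available. An analogue for the direct problem is given in \cite{Zhang}. It is suggested in \cite{PZ}, on numerical grounds, that convergence in $L^1_{loc}$ fails in general, and the question of the exact metric of convergence is raised there.

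We answer this question. Our main result, theorem \ref{main}, applies to every Poisson-finite measure. For det-normalized systems it gives (corollary \ref{cor})
$$
\int_0^b\|H_T(t)-H(t)\|\,dt\to0\quad\text{as }T\to\infty,\qquad\text{for all }b<t_+ .
$$
Thus the convergence is strong, it holds for the whole matrix, and no evenness, sampling, monotonicity or support condition is needed. If $\det H$ vanishes on a set of positive measure, there is still convergence in measure, and the $L^1$-error tends to the integral of $\tr H$ over the corresponding part of that set.

Theorems \ref{ae} and \ref{Lp} show that $L^1_{loc}$ is the right metric. Along any prescribed sequence $T_n\to\infty$ the approximations of a bounded Hamiltonian may diverge almost everywhere, and their convergence may be arbitrarily slow. For each $1<p<\infty$ the approximations of a Hamiltonian from $L^p_{loc}$ may be unbounded in $L^p_{loc}$. In the PW-class more is true: theorem \ref{PW} gives a sharp rate for the integrals of $h_{11}^T$ and, for even measures, convergence in $L^p$ for some $p>1$. We do not know whether continuity of $H$ implies uniform convergence, or whether boundedness of $H$ implies convergence in $L^p$.

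The main difficulty is that the variable $t$ of a det-normalized system is an exponential type, and type is only upper semicontinuous under weak convergence of measures. We prove that periodization preserves it in the limit. The stability of type under a different kind of perturbation was studied by Borichev and Sodin \cite{BS}. As in \cite{PZ}, we compare extremal problems by multiplying by functions of small type. The subexponential estimate that replaces the sampling inequality is a version of regularity in the sense of Stahl and Totik \cite{ST}. The passage from weak to strong convergence follows the strict convexity principle of Visintin \cite{Visintin}.

Section \ref{secCS} collects the facts we need about canonical systems. Section \ref{secPer} treats periodic measures. The main results and the examples are in section \ref{secConv}.

\section{Canonical systems and exponential type}\label{secCS}

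For $z\in\C_+$ the solutions of \eqref{CS} with $\int X^*HX<\infty$ form a one-dimensional space. The ratio $m(z)$ of the two coordinates of $X(0)$ for these solutions is the Weyl function. It does not depend on the parametrization. We write $\HH(s)$, $s\geqslant0$, for Hamiltonians parametrized so that $\tr\HH=1$.

\begin{theorem}[de Branges; see {\cite[Chapter 5]{Remling}}]\label{dB}
Every holomorphic map $m:\C_+\to\C_+\cup\R\cup\{\infty\}$ is the Weyl function of exactly one $\HH$. Moreover, $m_j\to m$ locally uniformly in the spherical metric if and only if $\int_0^s\HH_j\to\int_0^s\HH$ for every $s$.
\end{theorem}

The spectral measure is the measure $\mu$ in the representation $m(z)=c_0+c_1z+m_\mu(z)$, where
$$
m_\mu(z)=\frac1\pi\int\Big(\frac1{x-z}-\frac x{1+x^2}\Big)d\mu(x).
$$
For det-normalized systems $c_1=0$, and $c_0$ is removed by replacing $H$ with $U^*HU$ for a constant real triangular matrix $U$ of determinant one. We therefore always associate with a measure $\mu\neq0$ the system with Weyl function $m_\mu$. Even measures then correspond to diagonal Hamiltonians.

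Put
$$
\tau(s)=\int_0^s\sqrt{\det\HH},\qquad \tau_\mu=\tau(\infty).
$$
Let $(u,v)^{\top}$ be the solution with initial value $(1,0)^\top$, and let $E_s(z)=u(s,z)-iv(s,z)$. A jump interval is an interval on which $\HH$ is a constant matrix of rank one, and $s$ is regular if it is not an interior point of such an interval. The following facts hold for regular $s$ with $\tau(s)>0$, see \cite{dB,Remling,Rom}. The function $E_s$ has no zeros in the closed upper half-plane and belongs to the Cartwright class. Its exponential type equals $\lim_{y\to+\infty}y^{-1}\log|E_s(iy)|=\tau(s)$. The measure $dx/|E_s|^2$ is the spectral measure of the system continued by the identity matrix beyond $s$, so it is Poisson-finite. The de Branges space
$$
B(E_s)=\{F\text{ entire}:\ F/E_s,\ F^\#/E_s\in H^2(\C_+)\},\qquad F^\#(z)=\overline{F(\bar z)},
$$
is isometrically embedded in $L^2(\mu)$. Its reproducing kernel satisfies
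\begin{equation}\label{kernel}
K_s(z,0)=\frac{v(s,z)}{\pi z},\qquad \pi K_s(0,0)=\int_0^s\HH_{11},\qquad \pi K_s(x,x)=u\,\partial_xv-v\,\partial_xu .
\end{equation}

\begin{lemma}\label{member}
Let $s$ be regular and $\tau(s)>0$. If $F$ is entire of exponential type at most $\tau(s)$ and $xF(x)$ is bounded on $\R$, then $F\in B(E_s)$. In particular,
$$|F(x)|^2\leqslant K_s(x,x)\|F\|^2_{L^2(\mu)},\qquad x\in\R.$$
Furthermore, $\max_{|x|\leqslant T}K_s(x,x)\leqslant e^{o(T)}$ as $T\to\infty$.
\end{lemma}

\begin{proof}
The function $O(z)=(z+i)e^{i\tau(s)z}E_s(z)$ is outer in $\C_+$ and $1/O\in L^2(\R)$, so $1/O\in H^2$. The function $(z+i)e^{i\tau(s)z}F(z)$ is bounded in $\C_+$. Hence $F/E_s\in H^2$, and the same applies to $F^\#$.

Since $E_s$ is in the Cartwright class, $\log|E_s(z)|\leqslant\tau(s)|\operatorname{Im}z|+o(|z|)$. By Cauchy's estimate, $E_s'$ obeys the same bound. It remains to note that $\pi K_s(x,x)\leqslant|E_s(x)E_s'(x)|$.
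\end{proof}

We now define det-normalization without assuming that $\det\HH\neq0$. For $0\leqslant t<\tau_\mu$ let
$$
\sigma(t)=\max\{s:\tau(s)\leqslant t\},\qquad G(t)=\int_0^{\sigma(t)}\HH,\qquad
H(t)=\frac{\HH(\sigma(t))}{\sqrt{\det\HH(\sigma(t))}} .
$$
The matrix measure $dG$, with the mass $G(0)$ at the origin, is the image of $\HH\,ds$ under $\tau$. The Lipschitz function $\tau$ maps $Z=\{s:\det\HH(s)=0\}$ to a null set. Changing variables on the complement of $Z$, we see that $H$ is defined a.e., that $\det H=1$, and that $H\,dt$ is the absolutely continuous part of $dG$. The singular part is the image of $1_Z\HH\,ds$. Consequently,
\begin{equation}\label{defect}
\tr G(b)-\int_0^b\tr H=|Z\cap[0,\sigma(b)]| .
\end{equation}
If $\mu$ comes from a det-normalized system on $[0,t_+)$, then $|Z|=0$, $\tau_\mu=t_+$, and $H$ is the original Hamiltonian.

\section{Periodic spectral measures}\label{secPer}

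In this section $\nu\neq0$ is a locally finite $2T$-periodic measure whose support has $N\leqslant\infty$ points in $[-T,T)$, and $t_n=\pi n/(2T)$. For $N=\infty$ the next two lemmas are contained in \cite{MP}; see also \cite{ELS} for the correspondence with orthogonal polynomials on the circle. We include proofs because finite $N$ will be needed.

\begin{lemma}\label{steps}
We have $\tau_\nu=t_N$. The system of $\nu$ consists of the steps $[t_n,t_{n+1})$, $0\leqslant n<N$, on each of which $H$ is a constant matrix of determinant one, followed by an infinite jump interval if $N<\infty$. For finite $n\leqslant N$, the values on the first $n$ steps depend continuously on $\nu$ with respect to weak convergence on the circle $\R/2T\mathbb Z$.
\end{lemma}

\begin{proof}
The difference $m_\nu(z+2T)-m_\nu(z)$ is a real constant and tends to zero as $z\to i\infty$. Thus $m_\nu=f(\zeta)$, where $\zeta=e^{i\pi z/T}$ and $f$ maps the unit disk holomorphically to $\C_+$. Let $w=f(0)$. The system with the constant Hamiltonian
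$$
H_0=\frac1{\operatorname{Im}w}\begin{pmatrix}1&-\operatorname{Re}w\\-\operatorname{Re}w&|w|^2\end{pmatrix}
$$
has the solutions $e^{izt}(w,1)^\top$ and $e^{-izt}(\bar w,1)^\top$. Therefore $H_0$ on $[0,t_1)$, followed by a system with Weyl function $f_1(\zeta)$, has Weyl function $f(\zeta)$ exactly when
$$
\frac{f_1-w}{f_1-\bar w}=\frac1\zeta\cdot\frac{f-w}{f-\bar w}.
$$
By the Schwarz lemma, the function $f_1$ so defined either maps the disk to $\C_+$ or is a constant in $\R\cup\{\infty\}$. A constant of this kind corresponds to an infinite jump interval. Iterating, we obtain the Schur algorithm. It stops after $N$ steps precisely when $(f-w)/(f-\bar w)$ is a Blaschke product of degree $N$, that is, when $\nu$ consists of $N$ atoms per period. The uniqueness in theorem \ref{dB} gives the description of the system. Finally, $f$ depends continuously on $\nu$, and $w$ and $f_1$ depend continuously on $f$.
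\end{proof}

Let $\PP_n$ be the $n$-dimensional space of homogeneous polynomials of degree $n-1$ in $\cos t_1z$ and $\sin t_1z$. Its elements have the form $P(z)=e^{-it_{n-1}z}q(e^{i\pi z/T})$ with $\deg q<n$. They have exponential type at most $t_{n-1}$, and $|P|$ is $2T$-periodic on $\R$. Write
$$
\|P\|_T^2=\int_{[-T,T)}|P|^2d\nu,\qquad \|P\|_\infty=\max_\R|P| .
$$

\begin{lemma}\label{extremal}
For finite $1\leqslant n\leqslant N$,
$$
\int_0^{t_n}h_{11}=\pi\max_{0\neq P\in\PP_n}\frac{|P(0)|^2}{\|P\|_T^2}.
$$
\end{lemma}

\begin{proof}
For $P\in\PP_n$ let $F(z)=P(z)\sin(t_1z)/(t_1z)$. By lemma \ref{member}, $F$ belongs to the de Branges space of the first $n$ steps. We have $F(0)=P(0)$, and $\|F\|_{L^2(\nu)}=\|P\|_T$ because $\sum_k\sin^2y/(y+\pi k)^2=1$. By \eqref{kernel} it is enough to show that the reproducing kernel at $0$ is one of the functions $F$.

The transfer matrix across a step is $\cos(t_1z)I-\sin(t_1z)\Omega H$. Hence $v(t_n,z)$ is a homogeneous polynomial of degree $n$ in $\cos t_1z$ and $\sin t_1z$. It vanishes at $z=0$, so it is divisible by $\sin t_1z$, and $v(t_n,z)/(\pi z)$ has the required form.
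\end{proof}

We will also use the Remez inequality on the circle \cite{TY}: if $q$ is a polynomial of degree at most $n$ and $|q|\leqslant1$ on the unit circle outside an arc of length $4\theta<2\pi$, then $|q|\leqslant(\sec\theta+\tan\theta)^n$ on the whole circle. For $\theta\leqslant\pi/3$ this bound is at most $e^{2n\theta}$. Therefore
\begin{equation}\label{remez}
\|P\|_\infty\leqslant e^{2t\eta T}\max_{|x|\leqslant(1-\eta)T}|P(x)|\qquad\text{if }P\in\PP_n,\quad t_n\leqslant t,\quad 0<\eta\leqslant\tfrac12 .
\end{equation}

\section{Convergence of periodizations}\label{secConv}

Let $\mu\neq0$ be Poisson-finite, and let $\mu_T$ be the $2T$-periodic measure that agrees with $\mu$ on $[-T,T)$. The objects $\HH,\tau,\sigma,G,H,K_s$ belong to $\mu$, and $\HH_T,\tau_T,\sigma_T,H_T=(h_{jk}^T)$ belong to $\mu_T$. The notation of section \ref{secPer} is used with $\nu=\mu_T$, so that $\|P\|_T^2=\int_{[-T,T)}|P|^2d\mu$. The norm of a matrix is its trace norm.

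\subsection{General measures}

We start with what follows from continuity alone.

\begin{lemma}\label{soft}
For every $s$ we have $\int_0^s\HH_T\to\int_0^s\HH$ and $\limsup\tau_T(s)\leqslant\tau(s)$ as $T\to\infty$.
\end{lemma}

\begin{proof}
By periodicity and dominated convergence,
$$
\int_{|x|\geqslant T}\frac{d\mu_T}{x^2}\leqslant\frac{C\mu([-T,T))}{T^2}\to0 .
$$
Hence $m_{\mu_T}\to m_\mu$, and theorem \ref{dB} gives the first claim. The function $\sqrt{\det}$ is concave and homogeneous on non-negative matrices. So for any partition of $[0,s]$ into intervals $I_j$,
$$
\tau_T(s)\leqslant\sum_j\Big(\det\int_{I_j}\HH_T\Big)^{1/2}\to\sum_j\Big(\det\int_{I_j}\HH\Big)^{1/2}.
$$
By Lebesgue's differentiation theorem, the last sum tends to $\tau(s)$ as the mesh tends to zero.
\end{proof}

The opposite inequality for $\tau_T$ rests on the following estimate.

\begin{lemma}\label{key}
Let $s$ be regular, $0<t<\tau(s)$ and $\e>0$. If $T$ is large enough, then all $P\in\PP_n$ with $t_n\leqslant t$ satisfy
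\begin{equation}\label{two}
\|P\|_\infty\leqslant e^{\e T}\|P\|_T,\qquad |P(0)|^2\leqslant(1+\e)K_s(0,0)\|P\|_T^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\e\leqslant\min(1,\tau(s)-t)$ and $T\geqslant1$. Consider the Kaiser--Bessel multiplier
$$
\phi(z)=\frac{\sinh\big(\e\sqrt{T^2-z^2}\big)}{\sqrt{T^2-z^2}},
$$
an entire function of exponential type $\e$. On $[-T,T]$ we have $0<\phi\leqslant\phi(0)=T^{-1}\sinh\e T$. For $|x|\geqslant T$,
$$
\phi(x)^2\leqslant\min\Big(1,\frac1{x^2-T^2}\Big)\leqslant\frac2{1+x^2-T^2}\leqslant\frac{4T^2}{1+x^2}.
$$
Apply lemma \ref{member} to $P\phi$ and split the integral into the parts over $[-T,T)$ and its complement. This gives
\begin{equation}\label{basic}
|P(x)|\phi(x)\leqslant K_s(x,x)^{1/2}\big(\phi(0)\|P\|_T+CT\|P\|_\infty\big),\qquad|x|\leqslant T,
\end{equation}
where $C$ depends only on $\mu$.

Fix $\eta\in(0,\frac12]$ so small that $2t\eta<\e\sqrt\eta$. For $|x|\leqslant(1-\eta)T$ we have $\phi(x)\geqslant T^{-1}\sinh(\e\sqrt\eta\,T)$. Use \eqref{basic} at the point of this interval where $|P|$ is largest. Together with \eqref{remez} it yields
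$$
A_T\|P\|_\infty\leqslant\kappa_T\big(e^{\e T}\|P\|_T+CT\|P\|_\infty\big),
$$
where
$$
A_T=T^{-1}e^{-2t\eta T}\sinh(\e\sqrt\eta\,T),\qquad \kappa_T=\max_{|x|\leqslant T}K_s(x,x)^{1/2}.
$$
By the choice of $\eta$, $A_T$ grows exponentially, whereas $\kappa_T\leqslant e^{o(T)}$. Thus $A_T\geqslant\kappa_T(1+CT)$ for large $T$, and the first inequality in \eqref{two} follows.

Now substitute the first inequality, with $\e/2$ in place of $\e$, into \eqref{basic} at $x=0$:
$$
|P(0)|\leqslant K_s(0,0)^{1/2}\Big(1+\frac{CT^2e^{\e T/2}}{\sinh\e T}\Big)\|P\|_T .
$$
The fraction tends to zero, which proves the second inequality.
\end{proof}

\begin{lemma}\label{type}
For every $s$ we have $\tau_T(s)\to\tau(s)$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Otherwise, by lemma \ref{soft}, there are $s_0$ and $t'$ such that $\tau_T(s_0)\leqslant t'<\tau(s_0)$ along a sequence of $T\to\infty$. Choose $t$ and $s$ with $t'<t<\tau(s)<\tau(s_0)$, taking $s$ to be the smallest point with the given value of $\tau$. Then $s$ is regular. For large $T$ choose $n$ with $t'<t_n\leqslant t$.

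By the first inequality in \eqref{two}, $\|\cdot\|_T$ is a norm on $\PP_n$. Hence the support of $\mu_T$ has at least $n$ points per period, and lemma \ref{extremal} applies. Using $\tau_T(s_0)<t_n$ and the second inequality in \eqref{two}, we get
$$
\int_0^{s_0}(\HH_T)_{11}\leqslant\int_0^{t_n}h_{11}^T\leqslant(1+o(1))\int_0^s\HH_{11}.
$$
The left-hand side tends to $\int_0^{s_0}\HH_{11}$. So $\HH_{11}=0$, and hence $\det\HH=0$, a.e.\ on $(s,s_0)$. This contradicts $\tau(s)<\tau(s_0)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\mu\neq0$ be any positive Poisson-finite measure and let $0<b<\tau_\mu$. Then the step function $H_T$ is defined on $[0,b]$ for all large $T$, and $H_T\to H$ in measure on $[0,b]$ as $T\to\infty$. If $G$ is continuous at $b$, then $\int_0^bH_T\to G(b)$ and
\begin{equation}\label{error}
\lim_{T\to\infty}\int_0^b\|H_T-H\|\,dt=\big|\{s\leqslant\sigma(b):\det\HH(s)=0\}\big| .
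\end{equation}
\end{theorem}

\begin{proof}
By lemma \ref{type}, $\tau_{\mu_T}>b$ for large $T$. Increasing $b$ if necessary, we may assume that $G$, and hence $\sigma=\tr G$, is continuous at $b$. Then $\tau(s)<b$ for $s<\sigma(b)$ and $\tau(s)>b$ for $s>\sigma(b)$. Lemma \ref{type} implies that $\sigma_T(b)\to\sigma(b)$, and lemma \ref{soft} gives
$$
\int_0^bH_T=\int_0^{\sigma_T(b)}\HH_T\to G(b).
$$
The same holds at every positive point of continuity of $G$ below $b$. Hence $H_T\,dt\to dG$ weakly on $[0,b]$.

Let $S\subset[0,b]$ be a compact set that carries no singular mass of $dG$ and on which $H$ is continuous with determinant one. By Lusin's theorem, the complement $S'=[0,b]\setminus S$ can be given arbitrarily small measure. Extend $H^{-1}|_S$ to a continuous positive matrix function $W$ on $[0,b]$. The positive measures $\tr(WH_T)\,dt$ converge weakly to $\tr(W\,dG)$. Since $S$ is closed,
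$$
\limsup_{T\to\infty}\int_S\tr(H^{-1}H_T)\,dt\leqslant\int_S\tr(H^{-1}H)\,dt=2|S| .
$$
The matrix $H^{-1/2}H_TH^{-1/2}$ has determinant one, so its eigenvalues are $\lambda_T\geqslant1$ and $1/\lambda_T$. The last inequality says that the non-negative functions $\Delta_T=\lambda_T+1/\lambda_T-2$ tend to zero in $L^1(S)$. Since
$$
\|H_T-H\|\leqslant(\lambda_T-1)\tr H\leqslant\big(\Delta_T+\sqrt{\Delta_T}\big)\tr H
$$
and $H$ is bounded on $S$, we obtain $H_T\to H$ in $L^1(S)$. This proves convergence in measure.

Denote by $d$ the quantity in \eqref{defect}. Then $\int_0^b\|H_T-H\|\geqslant\int_0^b\tr(H_T-H)\to d$. On the other hand, $\int_{S'}\tr H_T\to d+\int_{S'}\tr H$, and therefore
$$
\limsup_{T\to\infty}\int_0^b\|H_T-H\|\leqslant d+2\int_{S'}\tr H .
$$
Letting $|S'|\to0$ we get \eqref{error}.
\end{proof}

\begin{corollary}\label{cor}
Let $H$ be any det-normalized Hamiltonian on $[0,t_+)$, with Weyl function $m_\mu$. Then $H_T\to H$ in $L^1(0,b)$ for every $b<t_+$.
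\end{corollary}

\begin{remark}
The range of $b$ cannot be enlarged. If $b>\tau_\mu$, then by lemma \ref{soft} we have $\int_0^b\tr H_T=\sigma_T(b)\to\infty$ along any sequence of $T\to\infty$ for which $H_T$ is defined on $[0,b]$.
\end{remark}

\begin{example}
Let $d\mu=dx/(1+x^2)$, so that $m_\mu(z)=-1/(z+i)$. The system consists of the jump interval $\HH=\diag(1,0)$ of length one, followed by the free system. Thus $H=I$ and $G(t)=\diag(1+t,t)$. By theorem \ref{main}, $H_T\to I$ in measure, while $\int_0^b\|H_T-I\|\to1$ for every $b>0$. The extra mass sits on the first step, where $h_{11}^T=T/\arctan T$.
\end{example}

\subsection{Paley--Wiener measures}

Let $PW_t$ be the space of entire functions of exponential type at most $t$ that belong to $L^2(\R)$. A measure is sampling for $PW_t$ if its $L^2$-norm is equivalent to the norm of $L^2(\R)$ on this space. We use three known facts.
\begin{itemize}
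\item[(i)] A PW-measure is the spectral measure of a det-normalized system on $[0,\infty)$ \cite{MP}. If the spectral measure of a system that is det-normalized on $[0,a]$ is sampling for $PW_a$, then its de Branges spaces coincide with $PW_t$, $t\leqslant a$, as sets \cite{Bessonov}.
\item[(ii)] If $\mu$ is a PW-measure and $a>0$, then for large $T$ the measures $\mu_T$ are sampling for $PW_a$ with constants independent of $T$ \cite[Lemma 4.3]{PZ}.
\item[(iii)] If an even measure is sampling for $PW_a$, then the Muckenhoupt $A_2[0,a]$ characteristic of its $h_{11}$ is bounded in terms of the sampling constants \cite{Bessonov}.
\end{itemize}

\begin{theorem}\label{PW}
Let $\mu$ be a PW-measure, let $b>0$, and put $\omega(\delta)=\max_{0\leqslant t\leqslant b+1}\int_t^{t+\delta}h_{11}$. There is $C=C(\mu,b)$ such that for large $T$
$$
\max_{0\leqslant t\leqslant b}\Big|\int_0^t(h_{11}^T-h_{11})\Big|\leqslant C\omega(1/T).
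$$
If $\mu$ is even, then $H_T\to H$ in $L^p(0,b)$ for some $p>1$.
\end{theorem}

\begin{proof}
Let $\nu,\nu'$ be the measures $\mu,\mu_T$, taken in either order. Let $\pi k(t)$ and $\pi k'(t)$ be the integrals of the upper-left entries of their Hamiltonians over $[0,t]$. By (i) and (ii), for $t\leqslant b+2$,
$$
k(t)=\max_{f\in PW_t}\big(2\operatorname{Re}f(0)-\|f\|^2_{L^2(\nu)}\big),
$$
and likewise for $k'$. The maximum is attained at the reproducing kernel $F$, for which $F(0)=\|F\|^2_{L^2(\nu)}=k(t)$.

Let $t\leqslant b+1$ and $0<\delta\leqslant1/T$. Testing the formula for $k(t+\delta)$ on $F(z)\cos\delta z$ gives
$$
\int|F|^2\sin^2\delta x\,d\nu\leqslant k(t+\delta)-k(t)\leqslant k(t+1/T)-k(t).
$$
Since $F(z)\sin\delta z\in PW_{b+2}$, by (ii) we may replace $\nu$ with $\nu'$ on the left at the cost of a constant factor. For $|x|\geqslant T$ the mean of $\sin^2\delta x$ over $\delta\in(0,1/T)$ is at least $1/4$. Testing the formula for $k'(t)$ on $F$, and recalling that $\nu=\nu'$ on $(-T,T)$, we obtain
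$$
k(t)-k'(t)\leqslant\int_{|x|\geqslant T}|F|^2d\nu'\leqslant C_0\big(k(t+1/T)-k(t)\big).
$$
Write $D(t)=\int_0^t(h_{11}^T-h_{11})$ and $\omega=\omega(1/T)$. The two choices of $\nu$ give
$$
-D(t)\leqslant C_0\omega,\qquad D(t)\leqslant\theta\big(D(t+1/T)+\omega\big),\quad\text{where }\theta=\frac{C_0}{1+C_0}.
$$
Iterating the second inequality $\lfloor T\rfloor$ times from a point $t\leqslant b$, we get
$$D(t)\leqslant C_0\omega+\theta^{\lfloor T\rfloor}\int_0^{b+1}h_{11}^T.$$
The last integral is bounded and $\omega\geqslant c/T$, so the first claim follows.

If $\mu$ is even, then (ii), (iii) and the reverse H\"older inequality show that $h_{11}^T$ and $h_{22}^T=1/h_{11}^T$ are bounded in $L^q(0,b)$ for some $q>1$. By corollary \ref{cor} they converge in $L^p(0,b)$ for all $p<q$.
\end{proof}

\begin{example}
For bounded $h_{11}$ the rate in theorem \ref{PW} is $1/T$, and this order cannot be improved. Take $d\mu=(1+\cos x)\,dx$. Then $h_{11}=1$ on $[0,\frac12)$ and $h_{11}=\frac13$ on $[\frac12,1)$, see \cite{MP}. For $T=\pi(n+\frac12)$ the point $\frac12$ is the midpoint of a step of $H_T$. The second difference of $D$ at $\frac12$ with increment $\pi/(4T)$ equals $\pi/(6T)$, and so $\max_{[0,1]}|D|\geqslant\pi/(24T)$.
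\end{example}

\subsection{Beyond $L^1$}

From now on $H=\diag(h,1/h)$ on $[0,\infty)$, and we write $h_T$ for $h_{11}^T$. For $1\leqslant p<\infty$ let $\XX^p$ be the space of positive functions $h$ with $h,1/h\in L^p_{loc}[0,\infty)$, with the topology of $L^p_{loc}$-convergence of both $h$ and $1/h$. For $\Lambda>1$ let $\XX_\Lambda$ be the closed subset of $\XX^1$ defined by $1/\Lambda\leqslant h\leqslant\Lambda$. These spaces are completely metrizable. We call a property generic if it holds on a dense $G_\delta$ set. A step function with finitely many steps that equals $1$ near $0$ and near $\infty$ will be called simple. Simple functions are dense in each of the spaces.

We will repeatedly use a continuity property at fixed $T$. Suppose that a sequence of Weyl functions converges to a Weyl function whose spectral measure $\nu$ has no mass at $\pm T$. Then the periodized measures converge weakly on the circle. By lemma \ref{steps}, each step of the Hamiltonian of $\nu_T$ is the limit of the corresponding steps for the sequence.

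If $g=1$ near $\infty$, the spectral measure of $g$ has a positive continuous density. For such $g$ we conclude:
\begin{equation}\label{cont}
\text{if the Weyl functions of }h^j\text{ tend to that of }g,\text{ then }h^j_T\to g_T\text{ locally uniformly.}
\end{equation}
By theorem \ref{dB}, this applies in particular when $h^j\to g$ in $\XX^1$.

\begin{theorem}\label{ae}
Fix a sequence $T_n\to\infty$, positive numbers $\e_n\to0$, and $\Lambda>1$. A generic $h\in\XX_\Lambda$ has the following properties.
\begin{itemize}
\item[(a)] For almost every $t>0$, every number in $[1/\Lambda,\Lambda]$ is a limit point of $h_{T_n}(t)$.
\item[(b)] $\displaystyle\limsup_{n\to\infty}\e_n^{-1}\Big|\int_0^1(h_{T_n}-h)\Big|=\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
The proof uses an operation that translates a Hamiltonian while hardly changing its Weyl function. Let $c=(\Lambda+1/\Lambda)/2$, $\ell>0$ and $r=(c-1)\ell$. Suppose that a simple function $g$ equals $1$ on $[a,a+c\ell)$. Its compression at $a$ is the function $g'$ that equals $g$ on $[0,a)$, alternates between $\Lambda$ and $1/\Lambda$ on $2J$ equal subintervals of $[a,a+\ell)$, and equals $g(t+r)$ for $t\geqslant a+\ell$. By the Lie product formula, as $J\to\infty$ the transfer matrix of $g'$ across $[a,a+\ell)$ tends to $e^{-c\ell z\Omega}$. This is the transfer matrix of $g$ across $[a,a+c\ell)$. Hence the Weyl function of $g'$ tends to that of $g$, and by \eqref{cont}, $g'_T\to g_T$ locally uniformly for each fixed $T$.

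(a) Fix $k\in\mathbb N$ and a rational $A\in(1/\Lambda,\Lambda)$. Let $U(k,A)$ be the interior of the set of those $h$ for which
$$
\inf_{n\geqslant k}|h_{T_n}(t)-A|<1/k
$$
holds for all $t\in[0,k]$ outside a set of measure less than $1/k$. If $h$ belongs to all the sets $U(k,A)$, then for each $A$ almost every $t$ satisfies this inequality for infinitely many $k$, which gives (a). By Baire's theorem it suffices to show that $U(k,A)$ is dense.

Let $g$ be simple and let $Q$ be a large integer. Choose $\ell$ so small that $\rho=Qc\ell<1/(2k)$ and $g=1$ on $[0,\rho)$. Define $g^0=A$ on
$$
[\rho,k+1]\cap\bigcup_{j\in\mathbb N}[jQr,jQr+r),
$$
and $g^0=g$ elsewhere. For $i=0,\dots,Q-1$ let $g^{i+1}$ be a compression of $g^i$ at $i\ell$. This is possible because $g^i=1$ on $[i\ell,i\ell+(Q-i)c\ell)$. We have $g^i(t)=g^0(t+ir)$ for $t\geqslant i\ell$. Therefore each $t\in[\rho,k]$ satisfies $g^i(t)=A$ for some $i<Q$.

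We specify the compressions inductively, together with indices $n_i\geqslant k$. Put $\gamma=1/(2Qk^2)$. Once $g^i$ has been chosen, corollary \ref{cor} provides $n_i$ with $\|g^i_{T_{n_i}}-g^i\|_{L^1(0,k)}<\gamma$. Then we take the parameter $J$ of the next compression so large that
$$
\|g^{i+1}_{T_{n_j}}-g^j\|_{L^1(0,k)}<\gamma\qquad\text{for all }j\leqslant i .
$$
This can be done because the same strict inequalities hold with $g^i$ in place of $g^{i+1}$. At the end, \eqref{cont} shows that all $h$ in a neighborhood of $g^Q$ satisfy $\|h_{T_{n_j}}-g^j\|_{L^1(0,k)}<\gamma$ for all $j<Q$. By Chebyshev's inequality, $|h_{T_{n_j}}-g^j|<1/k$ for all $j<Q$ on $[0,k]$ outside a set of measure at most $Qk\gamma=1/(2k)$. Thus $g^Q\in U(k,A)$.

Finally, $g^Q$ differs from $g$ on a set of measure $O(1/Q+Q\ell)$, with a constant depending only on $g$, $k$ and $\Lambda$. Taking $Q$ large and then $\ell$ small makes $g^Q$ as close to $g$ as we wish.

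(b) Let $g$ be simple and let $g'$ be its compression at $0$. For small $\ell$ it is close to $g$, uniformly in $J$. The number
$$\gamma=\frac12\int_0^1(g'-g)=\frac12\int_1^{1+r}g$$
is positive and does not depend on $J$. Given $k$, choose $n\geqslant k$ with $k\e_n<\gamma$ and $|\int_0^1(g_{T_n}-g)|<\gamma$. For large $J$ we then have $|\int_0^1(g'_{T_n}-g)|<\gamma$, and so $|\int_0^1(g'_{T_n}-g')|>k\e_n$. By \eqref{cont} the last inequality persists in a neighborhood of $g'$. Baire's theorem completes the proof.
\end{proof}

For the last theorem we need a system whose periodization collects on a single step the mass that the system itself spreads over a long interval.

\begin{lemma}\label{block}
For every $M\in\mathbb N$ there is a continuous function $h_*:[0,R]\to(0,1]$ with $\int_0^Rh_*\leqslant5M$ and the following property. Let $\nu$ be the spectral measure of the Hamiltonian $\diag(h_*,1/h_*)$, continued by $\diag(0,1)$ beyond $R$. Then $\nu(\{\pm1\})=0$, and the upper-left entry of the Hamiltonian of the $2$-periodization $\nu_1$ exceeds $M$ on one of its steps.
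\end{lemma}

\begin{proof}
For $L\geqslant1$ let $R=L+\pi M$ and $h_*(t)=\min(1,e^{4(t-L)})$. The measure $\nu$ is even and consists of atoms at the zeros of $v(R,\cdot)$, with
$$
\frac\pi{\nu(\{x\})}=\int_0^R\big(h_*u^2+v^2/h_*\big)\,dt .
$$
In particular, $\pi/\nu(\{0\})=\int_0^Rh_*\geqslant\pi M$. For $0<x\leqslant1$ and $t\leqslant L$, with $\beta=\sqrt{4-x^2}$, the solution is
$$
u=e^{-2t}\Big(\cosh\beta t+\frac2\beta\sinh\beta t\Big),\qquad v=h_*(t)\,e^{-2t}\,\frac x\beta\sinh\beta t .
$$
On $[L,R]$ the vector $(u,v)$ rotates through the angle $\pi Mx$. It follows that the integral above is at most $CMe^{-2(2-\beta)L}$, with an absolute constant $C$.

The argument of $u(R,x)+iv(R,x)$ equals $\pi Mx+\vartheta(x)$, where
$$
\tan\vartheta(x)=\frac{x\tanh\beta L}{\beta+2\tanh\beta L}\in\Big[\frac x5,\frac12\Big],\qquad 0<\vartheta(x)<\frac\pi4 .
$$
By \eqref{kernel} this argument is strictly increasing in $x$. Hence the atoms of $\nu$ in $[-1,1]$ are $0$ and $\pm x_j$, $1\leqslant j\leqslant M$, where $Mx_j=j-\vartheta(x_j)/\pi$. These $N=2M+1$ points differ from $\pm1$, and they are separated on the circle $\R/2\mathbb Z$ uniformly in $L$. As $L\to\infty$, all the masses $\nu(\{\pm x_j\})$ tend to infinity.

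Apply lemma \ref{extremal} to $\nu_1$. By Lagrange interpolation, every $P\in\PP_{2M}$ satisfies
$$|P(0)|^2\leqslant C_M\sum_{j,\pm}|P(\pm x_j)|^2,$$
with $C_M$ independent of $L$. So the integral of $h_{11}$ over the first $2M$ steps tends to zero as $L\to\infty$. On the other hand, $\PP_{2M+1}$ contains a function that vanishes at all $\pm x_j$ but not at $0$. So the integral over all $2M+1$ steps is at least $\pi/\nu(\{0\})\geqslant\pi M$. The last step has length $\pi/2$, and therefore $h_{11}>M$ on it when $L$ is large.
\end{proof}

\begin{theorem}\label{Lp}
Fix $1<p<\infty$ and a sequence $T_n\to\infty$. For a generic $h\in\XX^p$,
$$
\limsup_{n\to\infty}\|h_{T_n}\|_{L^p(0,b)}=\infty\qquad\text{for every }b>0 .
$$
\end{theorem}

\begin{proof}
Fix $k\in\mathbb N$ and a simple function $g$. By Baire's theorem and \eqref{cont}, it is enough to find $h$ arbitrarily close to $g$ in $\XX^p$, equal to $1$ near $\infty$, and such that $\int_0^{1/k}h_{T_n}^p>k$ for some $n\geqslant k$.

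Take a large $M$ and the function $h_*$ from lemma \ref{block}. For $T=T_n$ define $B>0$ by $B^p=TM^{-(p+1)/2}$, and let
$$
h(t)=Bh_*(Tt)\quad\text{for }t<R/T,\qquad h(t)=g(t)\quad\text{for }t\geqslant R/T .
$$
Then $\int_0^{R/T}h^p\leqslant5M^{(1-p)/2}$, while the integrals of $h^{-p}$ and $g^{\pm p}$ over $[0,R/T]$ tend to zero as $T\to\infty$. Thus $h$ is close to $g$ if first $M$ and then $n$ are chosen large.

The rescaled function $\tilde h(t)=h(t/T)/B$ equals $h_*$ on $[0,R)$. Since $B\to\infty$, its trace-normalized Hamiltonian beyond $R$ tends uniformly to $\diag(0,1)$. By theorem \ref{dB}, its Weyl function tends to that of the system in lemma \ref{block}. By the continuity property above, for large $n$ we have $\tilde h_1>M$ on an interval of length $\pi/2$ inside $[0,\pi(2M+1)/2]$.

The Weyl functions of $h$ and $\tilde h$ are related by $m(z)=B^{-1}\tilde m(z/T)$, and the same relation holds for their periodizations with periods $2T$ and $2$. Hence $h_T(t)=B\tilde h_1(Tt)$. For large $n$ this gives
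$$
\int_0^{1/k}h_T^p\geqslant\frac{B^pM^p}T=M^{(p-1)/2},
$$
which exceeds $k$ when $M$ is large.
\end{proof}

\end{document}
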